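# Sharp survival asymptotics for near-critical branching random walks, and an $X\log^3X$ criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Berestycki and Schweinsberg found the asymptotic survival probability of binary branching Brownian motion with absorption and nearly critical drift. We extend their theorems to all boundary-case branching random walks whose spine has a third moment, lattice walks included. We identify the constants, and we show that an $X\log^3X$ condition is necessary and sufficient. In particular, the logarithmic estimates of Gantert–Hu–Shi and Bérard–Gouéré become asymptotic equivalences. For binary branching Brownian motion we also obtain convergent expansions with exponentially small errors.

## 1. Introduction

### 1.1 Known results

Let $Q_\mu(x)$ be the survival probability of rate-one binary branching Brownian motion (BBM) with drift $-\mu$, started at $x$ and killed at $0$. Put $\delta=2-\mu^2$ and $\Lambda=\pi/\sqrt\delta$. Berestycki, Berestycki and Schweinsberg [BBS] proved that, as $\delta\downarrow0$,
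$$Q_\mu(\Lambda+\alpha)\to\Theta(\alpha)>0,\qquad Q_\mu(x)\sim C\Lambda e^{-\mu(\Lambda-x)}\sin\frac{\pi x}{\Lambda}\quad\text{if }\Lambda-x\to\infty .\tag{1}$$
Here $\Theta$ is an unspecified translate of the critical travelling wave and $C>0$ is an unspecified constant. They also report independent work of Aïdékon, Harris and Pemantle. Derrida and Simon [DS, SD] had predicted (1) non-rigorously, with errors $O(\Lambda^{-2})$.

Less is known for branching random walks. Let a particle have $N$ children with displacements $U_i$, and put $\Psi(t)=\log\mathbb E\sum_i e^{tU_i}$. Gantert, Hu and Shi [GHS] assume that:

- $\mathbb EN>1$, and $N$ has a moment of some order greater than one;
- $\Psi$ is finite near $0$ and near a point $t^*>0$ with $\Psi(t^*)=t^*\Psi'(t^*)$.

Let $\varrho(s)$ be the probability that some infinite ray stays on or above the line through the origin of slope $\Psi'(t^*)-s$. They proved
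$$\log\varrho(s)\sim-\beta/\sqrt s\quad(s\downarrow0),\qquad \beta=\pi\sqrt{t^*\Psi''(t^*)/2},$$
which answered a question of Pemantle [P].

For binary branching with bounded i.i.d. steps, Bérard and Gouéré [BG] obtained $\log\varrho(s)=-\beta/\sqrt s+O(|\log s|)$. They noted that the error is bounded above, and conjectured that it is $O(1)$. Aldous [A] had obtained an $O(1)$ error in a special Bernoulli problem with fixed slope $1/2$. To our knowledge these are the sharpest previous results.

### 1.2 The main theorem

We use one model for discrete and continuous time. Let $(\xi_i(\cdot))_i$ be a random finite or countable family of càdlàg paths on $[0,1]$ that start at $0$, and write $\xi_i=\xi_i(1)$. At each integer time, a particle at $x$ is replaced by children that follow the paths $x+\xi_i(t)+\varepsilon t$. Different particles use independent copies of the family. A child is killed if the infimum of its path is negative.

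Let $q_\varepsilon(x)$ be the probability that a particle at $x$ has an infinite unkilled line of descent. The usual branching random walk is the case $\xi_i(t)=t\xi_i$.

Assume $\mathbb E\sum_ie^{\xi_i}=1$, and define the *spine* path $X(\cdot)$ by
$$\mathbb EF(X(\cdot))=\mathbb E\sum_ie^{\xi_i}F(\xi_i(\cdot)).$$
Put $X=X(1)$ and $\zeta=-\inf_tX(t)$. Our standing assumption is
$$\mathbb EX=0,\qquad\sigma^2:=\mathbb EX^2>0,\qquad\mathbb E(|X|+\zeta)^3<\infty.\tag{H}$$
Write $x^\pm=\max(\pm x,0)$, $W=\sum_ie^{\xi_i}$ and $\widetilde W=\sum_i\xi_i^-e^{\xi_i}$. The $X\log^3X$ condition is
$$\mathbb E\big[W\log_+^3W+\widetilde W\log_+^2\widetilde W\big]<\infty.\tag{M}$$

Let $V(v)$ denote the positions in the process started at $0$, with $\varepsilon=0$ and no killing. It is classical [L, BK, C] that under (H), almost surely,
$$W_m:=\sum_{|v|=m}e^{V(v)}\to0,\qquad-\sum_{|v|=m}V(v)e^{V(v)}\to D\in[0,\infty).\tag{2}$$
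Let $(\Sigma_t)_{t\ge0}$ be the concatenation of independent copies of $X(\cdot)$. Define
$$\theta(x)=1-\mathbb E\exp(-e^xD),\qquad h(y)=e^y\theta(-y),$$
$$R(x)=\lim_{m\to\infty}\mathbb E\big[x+\Sigma_m;\ x+\Sigma_t\ge0\text{ for all }t\le m\big],$$
$$a=\lim_{A\to\infty}\frac1A\int_0^A(R(x)-x)\,dx,\qquad b=\lim_{A\to\infty}\frac1A\int_0^A(h(y)-y)\,dy.$$

**Theorem 1.** Assume (H), and let $L=\pi\sigma/\sqrt{2\varepsilon}$.

**(A)** If (M) holds, then the limits defining $R$, $a$, $b$ exist and are finite, and $R(x)-x^+$ is bounded. As $\varepsilon\downarrow0$:

1. $q_\varepsilon(L+x)\to\theta(x+a+b)>0$, locally uniformly in $x\in\mathbb R$.
2. $e^Lq_\varepsilon(x)\to e^{a+b}e^xR(x)$ for every $x\ge0$.
3. If $x\to\infty$ and $L-x\to\infty$, then $q_\varepsilon(x)\sim e^{a+b}\,\dfrac L\pi\,e^{x-L}\sin\dfrac{\pi x}L$.

**(B)** If (M) fails, then $q_\varepsilon(L+x)\to0$ and $e^Lq_\varepsilon(x)\to0$ for every $x$.

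No exponential moments of $X$, independence between siblings, or non-lattice condition are required. We do not claim that the third moment in (H) is necessary.

### 1.3 Consequences and a refinement

The first consequence proves the conjecture of [BG] in a stronger form.

**Corollary 2.** Under the hypotheses of [GHS], there is $C\in(0,\infty)$ such that $\varrho(s)\sim Ce^{-\beta/\sqrt s}$ as $s\downarrow0$.

The second determines exactly which offspring laws satisfy the theorems of [BBS].

**Corollary 3.** Consider BBM with offspring number $\nu$, where $1<\mathbb E\nu<\infty$, and branching rate $1/(\mathbb E\nu-1)$. Each assertion in (1), the second for $x$ bounded away from $0$, holds if and only if $\mathbb E[\nu\log_+^3\nu]<\infty$. In that case
$$\Theta(\alpha)=\theta(\sqrt2\alpha+b),\qquad C=\sqrt2\,e^b/\pi,$$
where $\theta$ and $b$ belong to the process whose particles move as $\sqrt2B_t-2t$.

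In the model of [BBS] itself, a separate ODE argument gives all orders.

**Theorem 4.** For binary BBM there are functions $\Theta(\alpha,\delta)$ and $C(\delta)>0$, real-analytic for $\alpha\in\mathbb R$ and $\delta$ near $0$, such that as $\delta\downarrow0$,
$$Q_\mu(\Lambda+\alpha)=\Theta(\alpha,\delta)+O(e^{-\Lambda})\quad\text{uniformly in }\alpha>-\Lambda,$$
$$Q_\mu(x)=C(\delta)\Lambda e^{-\mu(\Lambda-x)}\sin\frac{\pi x}\Lambda\,\big(1+O(e^{x-\Lambda})\big)\quad\text{uniformly in }0<x\le\Lambda-1.$$

### 1.4 Method

After an exponential tilt, the survival probability solves a linear equation with two nonnegative sinks. One lies at the wall and the other at the front. We show that the solution is close to a sine arch and find the limits of both sinks. Testing the equation against $\sin(\pi x/L)$ then locates the front up to $o(1)$. The same identity gives the necessity of (M).

The use of the nonlinear equation follows [DS, BG]. Treating such an equation as a Poisson equation for the spine follows [DL, BIM]. Conditions of $X\log^3X$ type are known to govern the two-term tail expansion of $D$ [BIM]. We also borrow half-relaxed limits [BP] and the product argument of [LS]. Integral identities have been used to locate Fisher–KPP fronts in [BBD].

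## 2. The equation

Throughout, $\varepsilon$ is small, and $c,C$ are positive constants independent of $\varepsilon$. Put $\omega=\pi/L$, so that $\sigma^2\omega^2/2=\varepsilon$. Let
$$Y=X+\varepsilon,\qquad\mathcal Pf(x)=\mathbb Ef(x+Y),\qquad S_j=x+\Sigma_j+\varepsilon j\ \text{ under }\mathbb P_x.$$
Taylor's formula and dominated convergence give
$$e^\varepsilon\mathbb E\cos\omega Y-1=o(\omega^3),\qquad\mathbb E\sin\omega Y=O(\omega^3).\tag{3}$$
The Berry–Esseen theorem gives
$$\sup_z\mathbb P_x(S_m\in[z,z+1])\le C/\sqrt m.\tag{4}$$

The function $q=q_\varepsilon$ is nondecreasing and vanishes on $(-\infty,0)$. It is not identically zero. Indeed, the mean number of particles of generation $m$ with $V\in[-2\sqrt m,-\sqrt m]$ is
$$\mathbb E[e^{-\Sigma_m};-2\sqrt m\le\Sigma_m\le-\sqrt m],$$
which tends to infinity. Fix $m$ such that this mean exceeds $1$ and $\varepsilon m\ge2\sqrt m$. For large $K$, the mean still exceeds $1$ if we require the ancestral path to stay above $-K$. These particles generate a supercritical Galton–Watson process, so $q(K)>0$.

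We may therefore define the **front position** $\ell=\ell_\varepsilon$ and the function $u=u_\varepsilon$ by
$$u(x)=e^{\ell-x}q(x),\qquad\sup_xu(x)=1/\omega.$$
We will show that $L-\ell\to a+b$ under (M), and that $L-\ell\to-\infty$ otherwise.

For a summable family $p=(p_i)$ in $[0,1]$, put $|p|=\sum p_i$ and
$$\Phi(p)=|p|-1+\prod_i(1-p_i).$$
This function is nondecreasing in each coordinate and is 1-Lipschitz for the norm $\sum_i|p_i|$. It satisfies
$$(|p|-1)^+\le\Phi(p)\le\min(|p|,|p|^2).$$

Let $\zeta_i^\varepsilon=-\inf_t(\xi_i(t)+\varepsilon t)$, and define $\zeta^\varepsilon\le\zeta$ in the same way from $X(\cdot)$. Put $p_i(x)=q(x+\xi_i+\varepsilon)\mathbf 1\{\zeta_i^\varepsilon\le x\}$. The branching property gives $q(x)=1-\mathbb E\prod_i(1-p_i(x))$, that is,
$$u(x)=e^\varepsilon\mathbb E[u(x+Y);\zeta^\varepsilon\le x]-n(x),\qquad n(x):=e^{\ell-x}\mathbb E\Phi(p(x)).\tag{5}$$
Equivalently,
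$$e^\varepsilon\mathcal Pu-u=k+n,\qquad k(x):=e^\varepsilon\mathbb E[u(x+Y);\zeta^\varepsilon>x].\tag{6}$$
Both $k$ and $n$ are nonnegative, so $e^{\varepsilon j}u(S_j)$ is a submartingale. Also, $n=0$ on $(-\infty,0)$.

The functions $e^xu(x)$ and $e^xn(x)$ are nondecreasing. Hence
$$u(x)\le e\int_x^{x+1}u,\qquad n(x)\le e\int_x^{x+1}n.\tag{7}$$
For an integrable stopping time $T$, (6) gives
$$u(x)=\mathbb E_xu(S_T)+\mathbb E_x\sum_{j<T}\big[(1-e^{-\varepsilon})u-e^{-\varepsilon}(k+n)\big](S_j).\tag{8}$$
Finally, $u$ is integrable, so for bounded measurable $f$,
$$\int f\,(k+n)=\int u(x)\big[e^\varepsilon\mathbb Ef(x-Y)-f(x)\big]dx.\tag{9}$$

## 3. A priori estimates

The next lemma allows $\varepsilon=0$, with $L=\infty$.

**Lemma 5.** Let $I=[x_-,x_+]$ have finite length $r$ with $1\le r\le L$, and let $T$ be the first time $S$ leaves $I$. Put $d(x)=1+\operatorname{dist}(x,\partial I)$. For $x,z\in I$:

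(a) $\mathbb E_x\operatorname{dist}(S_T,I)\le C$.

(b) $|r\,\mathbb P_x(S_T>x_+)-(x-x_-)|\le C$.

(c) $G(x,z):=\mathbb E_x\#\{j<T:|S_j-z|\le1\}\le C\min(d(x),d(z))$. In particular, $\mathbb E_xT\le Cr\,d(x)$.

*Proof.* Take $I=[0,r]$. By (4), the walk leaves $I$ within $Cr^2$ steps with probability at least $1/2$. So $\mathbb E_xT\le Cr^2$ and $\varepsilon\mathbb E_xT\le C$. In particular, $H:=\mathbb E_x\operatorname{dist}(S_T,I)$ is finite.

Fix $\eta\in(0,1)$ such that $X>3\eta$ and $X<-3\eta$ both have positive probability, and assume $\varepsilon\le\eta$. For $f(s)=(s-z)^+$ we have $\mathcal Pf-f\ge c\mathbf 1_{[z-\eta,z+\eta]}$. Optional stopping and Wald's identity give
$$\begin{aligned}c\,\mathbb E_x\#\{j<T:|S_j-z|\le\eta\}&\le\mathbb E_x(S_T-z)^+-(x-z)^+\\&=\mathbb E_x(z-S_T)^+-(z-x)^++\varepsilon\mathbb E_xT.\end{aligned}$$
The first expression is at most $\min(r-z,r-x)+H$. The second is at most $\min(z,x)+H+C$. Covering $[z-1,z+1]\cap I$ by boundedly many such intervals gives
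$$G(x,z)\le C\big(\min(d(x),d(z))+H\big).\tag{10}$$
Moreover, $G(x,z)\le C_K$ when $d(z)\le K$. This is because, after each visit, the walk exits within a bounded number of steps with probability bounded below.

Put $\chi(t)=\mathbb E(|X|+1-t)^+$. By (H), $\sum_{i\ge0}(1+i)\chi(i)<\infty$. Decomposing according to the last step,
$$H\le\sum_{0\le i\le r/2}\chi(i)\big(G(x,i)+G(x,r-i)\big)\le C_K'+C\sum_{i\ge K}\chi(i)(1+i+H).$$
For large $K$, the coefficient of $H$ on the right is at most $1/2$. This proves (a). Then (c) follows from (10), and (b) follows from $\mathbb E_xS_T=x+\varepsilon\mathbb E_xT$. ∎

Put $Z=W+\widetilde W$. Condition (M) is equivalent to
$$\mathbb E\big[W\log_+^3Z+\widetilde W\log_+^2Z\big]<\infty.\tag{M$'$}$$
Indeed, $\widetilde W\log_+^2W\le\widetilde W\log_+^2\widetilde W+W\log_+^2W$. Separating the cases $\widetilde W\le W^2$ and $\widetilde W>W^2$ gives $W\log_+^3\widetilde W\le8W\log_+^3W+C\widetilde W$.

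Let $\psi(y)=e^y$ for $y\le0$, and $\psi(y)=1+y$ for $y\ge0$.

**Lemma 6.** The following bounds hold, with functions $g_0,g_1,g$ independent of $\varepsilon$.

(a) $u(x)\le C(1+x^+)$ and $u(\ell-y)\le C\psi(y)$ for all real $x,y$.

(b) $k(x)\le g_0(|x|)$ and $n(\ell+t)\le g_1(t)$ for all real $x,t$. Here $g_0,g_1$ are finite and nonincreasing, and $\int_0^\infty(1+t)g_i(t)\,dt<\infty$.

(c) Under (M), $n(\ell-y)\le g(y)$, where $\int_{\mathbb R}(1+|y|)g(y)\,dy<\infty$.

*Proof.* (a) By (8), $u(x)\le\mathbb E_xu(S_T)+\varepsilon\omega^{-1}\mathbb E_xT$. For $x\in I=[0,L]$, Lemma 5 bounds this by
$$\omega^{-1}(x+C)/L+C\varepsilon L^2(1+x)\le C(1+x).$$
Since $u\le1$ on $[\ell,\infty)$, the choice $I=[\ell-L,\ell]$ similarly gives $u(\ell-y)\le C(1+y)$ for $0\le y\le L$. The remaining cases follow from $u\le1/\omega$ and $q\le\mathbf 1_{[0,\infty)}$.

(b) Put $\Delta=1+|X|+\zeta$. The integrand defining $k(x)$ vanishes unless $-X-1\le x<\zeta$, and it is then at most $C\Delta$. So we may take $g_0(t)=C\mathbb E[\Delta;\Delta\ge t]$. Since $n\le e^\varepsilon\mathcal Pu$, we may take $g_1(t)=C\mathbb E\psi(|X|-t)$. Both integrals are at most $C\mathbb E\Delta^3$.

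(c) For $y<0$, use (b). For $y\ge0$, part (a) gives
$$|p(\ell-y)|\le Ce^{-y}\big((1+y)W+\widetilde W\big)\le Ce^{-y/2}Z.$$
Therefore
$$n(\ell-y)\le g(y):=C\,\mathbb E\Big[\big((1+y)W+\widetilde W\big)\min(1,e^{-y/2}Z)\Big].$$
By Fubini's theorem and (M′),
$$\int_0^\infty(1+y)g(y)\,dy\le C\,\mathbb E\big[W(1+\log_+Z)^3+\widetilde W(1+\log_+Z)^2\big]<\infty.\qquad∎$$

## 4. The sine profile

Choose points $x_\varepsilon$ with $\omega u(x_\varepsilon)\to1$. By Lemma 6(a), $x_\varepsilon\in[0,\ell]$ for small $\varepsilon$.

**Lemma 7.** Under (M), $\limsup\ell/L\le1$.

*Proof.* Suppose not. Put $U_\varepsilon(s)=\omega u(x_\varepsilon+s/\omega)\in[0,1]$. Along a subsequence, $U_\varepsilon\to U$ weak-* in $L^\infty$, and the intervals $(-\omega x_\varepsilon,\omega(\ell-x_\varepsilon))$ converge to an open interval $J$ of length greater than $\pi$, possibly unbounded. We have $U=0$ almost everywhere outside $J$.

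Let $f\in C_c^\infty(J)$, and apply (9) to $f(\omega(x-x_\varepsilon))$. The distance from the support of this function to $\{0,\ell\}$ tends to infinity. So the left side of (9) tends to $0$, by Lemma 6(b,c). By Taylor's formula,
$$\big\|e^\varepsilon\mathbb Ef(\cdot-\omega Y)-f-\varepsilon(f+f'')\big\|_{L^1}=O(\omega^3).$$
Hence the right side tends to $\frac{\sigma^2}2\int U(f+f'')$. Thus $U''+U=0$ on $J$. Since $U\ge0$ and $J$ is longer than $\pi$, we conclude that $U=0$.

Now take $m=\lfloor1/\varepsilon\rfloor$. The submartingale property, Chebyshev's inequality, (4) and (7) give, for any $K\ge1$,
$$\omega u(x_\varepsilon)\le e\,\omega\,\mathbb E_{x_\varepsilon}u(S_m)\le CK^{-2}+C\int_{-K-1}^{K+1}U_\varepsilon.$$
Letting $\varepsilon\to0$ and then $K\to\infty$ gives $1\le0$, a contradiction. ∎

The next lemma does not use (M). Write $\sin^*=\sin\cdot\mathbf 1_{[0,\pi]}$.

**Lemma 8.** Along any sequence $\varepsilon\to0$ with $\limsup\ell/L\le1$, we have $\ell/L\to1$,
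$$\sup_x|\omega u(x)-\sin^*(\omega x)|\to0,\tag{11}$$
and
$$\int\frac{\sin\omega x}\omega\,(k+n)(x)\,dx\to0.\tag{12}$$

*Proof.* Let $T$ be the exit time from $[0,L]$.

**Step 1: upper bound.** Define
$$\overline U(s)=\limsup_{\varepsilon\to0,\ \omega x\to s}\omega u(x).$$
This function is upper semicontinuous. By Lemma 6(a) it vanishes outside $(0,\pi)$, and its maximum is $1$.

For $m=\lfloor t/\varepsilon\rfloor$ we have $u(x)\le e^t\mathbb E_xu(S_{T\wedge m})$. Let $B$ be Brownian motion with generator $d^2/ds^2$, and let $T_B$ be its exit time from $(0,\pi)$. Donsker's theorem, Skorokhod's representation and Fatou's lemma give
$$\overline U(s)\le e^t\,\mathbb E_s[\overline U(B_t);t<T_B],\qquad0<s<\pi.$$
Let $t\to\infty$ in the sine expansion of the killed heat kernel. We obtain
$$\overline U(s)\le c_0\sin s,\qquad c_0=\frac2\pi\int_0^\pi\overline U\sin.$$
The two sides have the same integral against $\sin$, so they agree almost everywhere. Since $\overline U\le1$, it follows that $c_0\le1$. By compactness and Lemma 6(a),
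$$\omega u(x)\le\sin^*(\omega x)+o(1)\quad\text{uniformly in }x.\tag{13}$$
In particular, $\omega x_\varepsilon\to\pi/2$.

**Step 2: a hitting estimate.** Let $\omega z_\varepsilon\to s\in(0,\pi)$ and fix $\eta\in(0,1)$. Let $T'$ be the hitting time of $[z_\varepsilon-\eta,z_\varepsilon]$. We claim that for some fixed $t$, with $m=\lfloor t/\varepsilon\rfloor$,
$$\liminf\mathbb P_{x_\varepsilon}(T'\le T\wedge m)>0.\tag{14}$$

The closed subgroup $\mathbb G$ generated by the support of $X$ is either $\rho\mathbb Z$ with $\rho>0$, or $\mathbb R$. In the second case put $\rho=0$. Take $t=3+\rho$.

Because of the drift, we can choose an integer $m_0$ and a point $\gamma\in\mathbb G$ with
$$1\le\varepsilon m_0\le2+\rho,\qquad|x_\varepsilon+\gamma+\varepsilon m_0-(z_\varepsilon-\eta/2)|\le\varepsilon.$$
For small $\varepsilon$, if $|\Sigma_j-\gamma|<\eta/8$ at some integer $j\in[m_0,m_0+\eta/(4\varepsilon)]$, then $T'\le j\le m$.

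Note that $\omega(x_\varepsilon+\gamma)\to s$. By Donsker's theorem, there is $c_1>0$ such that, for small $\varepsilon$, the following hold together with probability at least $3c_1$:

- $T>m$;
- $\Sigma_{m_0}<\gamma$;
- $\Sigma_j>\gamma$ at some integer $j\in[m_0,m_0+\eta/(8\varepsilon)]$.

The overshoot of the walk $(\Sigma_j)$ over any level has mean at most $C$. This follows from Lemma 5(a) with $\varepsilon=0$, on letting $x_-\to-\infty$. So for a large fixed $K$, we lose probability at most $c_1$ by requiring the first overshoot over $\gamma$ after $m_0$ to lie in $\mathbb G\cap[0,K]$.

By the Chung–Fuchs theorem, $(\Sigma_j)$ visits every neighbourhood of every point of $\mathbb G$. By compactness there is a fixed $j_0$ such that, from any point of $\mathbb G\cap[0,K]$, this walk enters $(-\eta/8,\eta/8)$ within $j_0$ steps with probability at least $1-c_1$. Eventually $j_0\le\eta/(8\varepsilon)$, and (14) follows from the strong Markov property.

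**Step 3: lower bound.** Put $\tau=T'\wedge T\wedge m$. By (3),
$$e^\varepsilon\mathcal P\sin(\omega\,\cdot)-\sin(\omega\,\cdot)=O(\omega^3)$$
uniformly. Hence $\mathbb E_{x_\varepsilon}[e^{\varepsilon\tau}\sin\omega S_\tau]=\sin\omega x_\varepsilon+O(\omega)\to1$. By Lemma 5(a), replacing $\sin$ by $\sin^*$ changes this expectation by $O(\omega)$.

The submartingale property gives $\mathbb E_{x_\varepsilon}[e^{\varepsilon\tau}\omega u(S_\tau)]\ge1-o(1)$. Therefore
$$\mathbb E_{x_\varepsilon}\Big[e^{\varepsilon\tau}\big(\sin^*(\omega S_\tau)-\omega u(S_\tau)\big)\Big]\le o(1).$$
By (13), the integrand is at least $-o(1)$ uniformly. So $\sin^*(\omega S_\tau)-\omega u(S_\tau)\to0$ in probability.

On $\{\tau=T'\}$, monotonicity of $q$ gives $u(S_\tau)\le e^\eta u(z_\varepsilon)$. Thus (14) implies $\liminf\omega u(z_\varepsilon)\ge e^{-\eta}\sin s$. The argument applies along every subsequence and for every $\eta$. Together with (13), this proves (11). Since $u\le1$ on $[\ell,\infty)$, it also gives $\ell/L\to1$.

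**Step 4: proof of (12).** By (9) and (3), the integral in (12) equals
$$o(\omega^2)\int u(x)\sin\omega x\,dx+O(\omega^2)\int u(x)\cos\omega x\,dx.$$
By (11) and $\int_\ell^\infty u\le1$, the first integral is $O(\omega^{-2})$. The second is $o(\omega^{-2})$, because $\int_0^\pi\sin s\cos s\,ds=0$. ∎

## 5. The two boundary layers

Call a sequence $\varepsilon\to0$ **regular** if, along it,
$$\limsup\ell/L\le1\qquad\text{and}\qquad\limsup\int_{L/2}^\infty(1+|\ell-x|)\,n(x)\,dx<\infty.$$
Under (M), every sequence is regular, by Lemmas 6 and 7.

**Lemma 9.** Along a regular sequence there is $C$ with the following property. For each $\kappa\in(0,1/4)$ and all sufficiently small $\varepsilon$,
$$|u(\ell-y)-y|\le C+C\kappa^2y\qquad(0\le y\le\kappa L).$$
Under (M), the same bound holds for $|u(y)-y|$.

*Proof.* Apply (8) at $x=\ell-y$, with $T$ the exit time from $I=[\ell-\kappa L,\ell]$. For small $\varepsilon$, we have $I\subset[L/2,\infty)$ and $u\le C\kappa L$ on $I$. By Lemma 5(c),
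$$\varepsilon\,\mathbb E_x\sum_{j<T}u(S_j)\le C\varepsilon(\kappa L)^2(1+y)\le C\kappa^2(1+y).$$
For $z\in I$ we have $d(z)\le1+\min(z,\ell-z)$. So Lemma 5(c), Lemma 6(b) and (7) give
$$\mathbb E_x\sum_{j<T}(k+n)(S_j)\le C\sum_{i\ge0}(1+i)g_0(i)+C\int_{\min I}^\infty(1+|\ell-z|)n(z)\,dz\le C.\tag{15}$$

It remains to estimate $\mathbb E_xu(S_T)$. An exit to the right contributes at most $1$. An exit to the left has probability $(y+O(1))/(\kappa L)$, by Lemma 5(b). On that event, Lemma 8 gives
$$\big|u(S_T)-\omega^{-1}\sin\pi\kappa\big|\le o(L)+\operatorname{dist}(S_T,I).$$
By Lemma 5(a),
$$\mathbb E_xu(S_T)=\Big(\frac{\sin\pi\kappa}{\pi\kappa}+o(1)\Big)y+O(1),$$
where the $O(1)$ bound does not depend on $\kappa$. This proves the first claim.

For the second, use $I=[0,\kappa L]$ and $x=y$, with left and right exchanged. The integral in (15) is now bounded by Lemma 6(c). ∎

Letting $\kappa\downarrow0$, we obtain a constant $C$ such that for every $K$,
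$$\limsup_{\varepsilon\to0}\sup_{y\le K}|u(\ell-y)-y^+|\le C.\tag{16}$$
Under (M), the same holds with $u(y)$ in place of $u(\ell-y)$.

**Lemma 10 (the front).** Along a regular sequence, $q(\ell+x)\to\theta(x)$ locally uniformly. Moreover, $h(y)-y^+$ is bounded, $\theta>0$, and for every $y$,
$$n(\ell-y)\to n_0(y):=e^y\,\mathbb E\Phi\big((\theta(\xi_i-y))_i\big)=\mathbb Eh(y-X)-h(y).$$

*Proof.* Fix $x$ and $m$. By the branching property,
$$1-q(\ell+x)=\mathbb E\prod_{|v|=m}(1-A_v),\qquad A_v=q(\ell+x+V(v)+m\varepsilon)\mathbf 1\{v\text{ is unkilled}\}.$$
Since $\ell\to\infty$, each indicator is eventually $1$. For $m\varepsilon\le1$, Lemma 6(a) gives
$$A_v\le C_x(1+V(v)^-)e^{V(v)},$$
and this bound is almost surely summable. By (16) and Fatou's lemma,
$$\limsup_{\varepsilon\to0}\Big|\sum_{|v|=m}A_v-e^x\sum_{|v|=m}V(v)^-e^{V(v)}\Big|\le C_xW_m.$$

By (2), $\max_{|v|=m}V(v)\to-\infty$. Consequently, as $m\to\infty$, we have $\sum_vV(v)^-e^{V(v)}\to D$ and $\limsup_\varepsilon\sup_vA_v\to0$. Since $|\prod(1-A_v)-e^{-\sum A_v}|\le\sum A_v^2$, almost surely
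$$\lim_{m\to\infty}\limsup_{\varepsilon\to0}\Big|\prod_{|v|=m}(1-A_v)-\exp(-e^xD)\Big|=0.$$
Taking expectations gives $q(\ell+x)\to\theta(x)$. The convergence is locally uniform, because $q$ is monotone and $\theta$ is continuous.

Thus $u(\ell-y)\to h(y)$, and (16) shows that $h(y)-y^+$ is bounded. In particular $\mathbb P(D>0)>0$, so $\theta>0$.

The first formula for $n_0$ follows from the definition of $n$ by dominated convergence, using Lemma 6(a) and the Lipschitz property of $\Phi$. The second follows from (6), since $k(\ell-y)\to0$. ∎

**Lemma 11 (the wall).** Under (M), the limit $R$ exists, $R(x)-x^+$ is bounded, and $u(x)\to R(x)$ for every $x$. For almost every $x$,
$$k(x)\to k_0(x):=\mathbb ER(x+X)-R(x).$$

*Proof.* For $x<0$ we have $u(x)=R(x)=0$. Fix $x\ge0$, and let
$$\mathcal A_m^\varepsilon=\{x+\Sigma_t+\varepsilon t\ge0\text{ for all }t\le m\}.$$
These events decrease to $\mathcal A_m^0$ as $\varepsilon\downarrow0$. Iterating (5) gives
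$$u(x)=e^{\varepsilon m}\mathbb E_x[u(S_m);\mathcal A_m^\varepsilon]-\sum_{j<m}e^{\varepsilon j}\mathbb E_x[n(S_j);\mathcal A_j^\varepsilon].$$
By (7) and Lemma 6(c), $n$ is uniformly bounded and tends to $0$ locally uniformly. So the sum tends to $0$ for fixed $m$. The version of (16) at the wall, with Lemma 6(a) for domination, gives
$$\limsup_{\varepsilon\to0}\big|u(x)-\mathbb E[x+\Sigma_m;\mathcal A_m^0]\big|\le C\,\mathbb P(\mathcal A_m^0).$$
The right side tends to $0$ as $m\to\infty$, because the walk is centred. Hence $\lim_\varepsilon u(x)$ and $R(x)$ both exist, and they are equal. The bound on $R(x)-x^+$ follows from (16).

By monotonicity, $R$ has at most countably many discontinuities, and $u(z+\varepsilon)\to R(z)$ at each continuity point $z$. For all but countably many $x$, the point $x+X$ is almost surely a continuity point. For these $x$ we pass to the limit in (6). ∎

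## 6. Proof of Theorem 1(A)

We first compute the mass and first moment of each limiting sink.

**Lemma 12.** Let $X'$ be $X$ or $-X$. Let $f$ be measurable, with $f(x)-x^+$ bounded and $f(x)\to0$ as $x\to-\infty$. Suppose that $\phi(x)=\mathbb Ef(x+X')-f(x)$ satisfies $\int(1+|x|)|\phi|<\infty$. Then
$$c_f=\lim_{A\to\infty}\frac1A\int_0^A(f(x)-x)\,dx$$
exists, and
$$\int\phi=\frac{\sigma^2}2,\qquad\int x\phi(x)\,dx=-\frac{\sigma^2}2c_f-\frac{\mathbb EX'^3}6.$$

*Proof.* Put $r(x)=f(x)-x^+$ and $w(x)=\mathbb E(x+X')^+-x^+\ge0$. Direct integration gives
$$\int w=\sigma^2/2,\qquad\int xw(x)\,dx=-\mathbb EX'^3/6.$$
As a distribution, $w''$ is the law of $-X'$ minus the unit mass at $0$. Hence $(r*w)''=\phi-w$. It follows that
$$(r*w)(x)=\int(x-t)^+(\phi-w)(t)\,dt,$$
since both sides have the same second derivative and vanish at $-\infty$.

As $x\to+\infty$, the right side is
$$x\int(\phi-w)-\int t(\phi-w)(t)\,dt+o(1).$$
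The left side is bounded. Therefore $\int\phi=\int w$, and $r*w\to-\int t(\phi-w)(t)\,dt$. Finally, $\int_0^Ar*w=\frac{\sigma^2}2\int_0^Ar+O(1)$, which gives the remaining claims. ∎

Assume (M). Apply Lemma 12 to $(R,X)$ and to $(h,-X)$. Its hypotheses hold by Lemmas 6, 10 and 11. So $a$ and $b$ exist. The third moments cancel, and we get
$$\int n_0=\frac{\sigma^2}2,\qquad\int xk_0(x)\,dx+\int yn_0(y)\,dy=-\frac{\sigma^2}2(a+b).\tag{17}$$

Put $\lambda=L-\ell$. By Lemmas 7 and 8, $\omega\lambda\to0$. Since $\sin\omega(\ell-y)=\sin\omega(\lambda+y)$, relation (12) reads
$$\int\frac{\sin\omega x}\omega k(x)\,dx+\cos\omega\lambda\int\frac{\sin\omega y}\omega n(\ell-y)\,dy+\frac{\sin\omega\lambda}\omega\int\cos(\omega y)\,n(\ell-y)\,dy\to0.$$
By Lemma 6 and dominated convergence, the three integrals tend to $\int xk_0$, $\int yn_0$ and $\int n_0$. So (17) gives $\omega^{-1}\sin\omega\lambda\to a+b$, and hence
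$$L-\ell\to a+b.$$

Recall that $q(x)=e^{x-\ell}u(x)$. Assertion 1 now follows from Lemma 10, and assertion 2 from Lemma 11.

For assertion 3 we need $u(x)\sim\omega^{-1}\sin\omega x$. Pass to a subsequence along which $x/L$ converges.

- If the limit lies in $(0,1)$, use (11).
- If it is $0$, Lemma 9 with arbitrarily small $\kappa$ gives $u(x)\sim x$.
- If it is $1$, Lemma 9 gives $u(x)\sim\ell-x\sim L-x$. ∎

## 7. Proof of Theorem 1(B)

It suffices to prove that $\ell-L\to\infty$ when (M) fails. Both conclusions then follow from Lemma 6(a). So suppose that $\ell\le L+K$ along a sequence, for some $K\ge0$. We deduce (M).

**The sequence is regular.** Lemma 8 applies. By (12) and Lemma 6(b),
$$\int_0^L\frac{\sin\omega x}\omega n(x)\,dx\le o(1)+\int|x|\,g_0(|x|)\,dx+\int_0^\infty t\,g_1(t-K)\,dt\le C.$$
Hence $\int_{L/2}^L(L-x)n(x)\,dx\le C$.

For $L/2\le x\le\ell-K-1$ we have $1+\ell-x\le(K+2)(L-x)$. For $x\ge\ell-K-1$ we use $n(x)\le g_1(x-\ell)$. Together these bounds prove regularity.

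Lemma 10 and Fatou's lemma now give
$$\mathbb E\int_0^\infty ye^y\,\Phi\big((\theta(\xi_i-y))_i\big)\,dy<\infty.\tag{18}$$
They also show that $h$ is positive and continuous, with $h(z)\ge z-C$. Hence $\theta(-z)\ge cze^{-z}$ for all $z\ge0$.

**Extracting the moment.** Put $t=\log Z$. We work on the event $\{t\ge t_0\}$, where $t_0\ge8$ is a large constant. Define
$$W''=\sum_ie^{\xi_i}\mathbf 1\{\xi_i>t/8\},\qquad W'=W-W''.$$
Then $W''t^3\le8^3\sum_i|\xi_i|^3e^{\xi_i}$, which is integrable by (H). If $W''\ge Z/2$, then $Wt^3+\widetilde Wt^2\le2W''t^3$, so this case contributes a finite amount to (M′).

Otherwise $W'+\widetilde W\ge Z/2$. For $y\in[t/4,t/2]$ and $\xi_i\le t/8$ we have $y-\xi_i\ge t/8+\xi_i^-$. For these $y$,
$$\sum_i\theta(\xi_i-y)\ge ce^{-y}\big(tW'/8+\widetilde W\big)\ge\tfrac c2e^{t/2}\ge2.$$
Since $\Phi(p)\ge|p|/2$ when $|p|\ge2$, the inner integral in (18) is at least $c(W't^3+\widetilde Wt^2)$. Combining this with the bound on $W''t^3$ proves (M′), and hence (M). ∎

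## 8. Proofs of the corollaries

**Corollary 2.** Take $\xi_i=t^*U_i-\Psi(t^*)$, linear paths, and $\varepsilon=t^*s$. Then (H) holds with $\sigma^2=(t^*)^2\Psi''(t^*)$. Also $L=\beta/\sqrt s$ and $\varrho(s)=q_\varepsilon(0)$.

For $p>1$ close to $1$,
$$Z\le\sum_i\max(1,e^{\xi_i})\le N^{1-1/p}\Big(\sum_i\max(1,e^{p\xi_i})\Big)^{1/p}.$$
The second factor has a finite $p$-th moment. The first has a finite moment of order greater than $p/(p-1)$. By Hölder's inequality, $Z$ has a finite moment of order greater than $1$, so (M) holds.

Let $\tau$ be the first integer time at which $\Sigma<0$. Optional stopping gives $\mathbb E[\Sigma_m;\tau>m]=\mathbb E[-\Sigma_\tau;\tau\le m]$. Therefore $R(0)=\mathbb E[-\Sigma_\tau]>0$. Theorem 1 gives the result, with $C=e^{a+b}R(0)$. ∎

**Corollary 3.** Let the $\xi_i(\cdot)$ be the ancestral paths of the $N$ particles alive at time $1$, when particles move as $\sqrt2B_t-2t$ with $B$ a standard Brownian motion. By Girsanov's theorem, the spine is $\sqrt2$ times a standard Brownian motion. So (H) holds, $\sigma^2=2$, $R(x)=x^+$ and $a=0$.

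With $\varepsilon=2-\sqrt2\mu$, we have
$$Q_\mu(x)=q_\varepsilon(\sqrt2x),\qquad L=\sqrt2\Lambda+o(1),\qquad(\sqrt2-\mu)\Lambda\to0.$$
Since $R$ is continuous, the convergence in assertion 2 of Theorem 1 is locally uniform. It remains to identify (M).

Let $\varphi(t)=t\log_+^3t$, which is convex. Given the genealogy, each $\xi_i$ is normal with mean $-2$ and variance $2$. Jensen's inequality gives
$$\mathbb E\varphi(W)\ge\mathbb E\varphi(N/e),\qquad\varphi(Z)\le\frac1N\sum_i\varphi\big(N(1+\xi_i^-)e^{\xi_i}\big)\quad\text{on }\{N\ge1\}.$$
So (M) is equivalent to $\mathbb E\varphi(N)<\infty$.

We now use Athreya's theorem [AN, §III.6]: if $\varphi$ is convex and satisfies $\varphi(xy)\le C\varphi(x)\varphi(y)$ for large arguments, then $\mathbb E\varphi(N)<\infty$ if and only if $\mathbb E\varphi(\nu)<\infty$. The corollary follows from Theorem 1. ∎

## 9. Proof of Theorem 4

By [HHK], $Q_\mu$ solves
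$$\tfrac12\phi''=\mu\phi'-\phi(1-\phi),$$
with $Q_\mu(0+)=0$, $Q_\mu(\infty)=1$ and $0<Q_\mu<1$. Its trajectory therefore lies on the branch $\{\phi<1\}$ of the stable manifold of the saddle $(\phi,\phi')=(1,0)$.

Parametrize this branch by a solution $\phi_\delta$ with $\phi_\delta(0)=1/2$ and $\phi_\delta>1/2$ on $(0,\infty)$. At $\delta=0$ this is the classical increasing critical wave. By the analytic stable manifold theorem and transversality, $\phi_\delta'(0)$ is analytic near $\delta=0$. We use its holomorphic extension to define $\phi_\delta$ on $(-\infty,0]$ for small complex $\delta$.

For the reversed flow at $\delta=0$, the origin has the double eigenvalue $-\sqrt2$ and attracts the critical wave. Continuous dependence and linearized stability give
$$|\phi_\delta(-y)|+|\phi_\delta'(-y)|\le Ce^{-1.3y}\qquad(y\ge0),$$
uniformly for small complex $\delta$.

The function $H(y)=e^{\mu y}\phi_\delta(-y)$ satisfies
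$$H''+\delta H=F,\qquad F(y)=2e^{\mu y}\phi_\delta(-y)^2=O(e^{-1.1y}).$$
By variation of constants,
$$H(y)=A(\delta)\frac{\sin\sqrt\delta y}{\sqrt\delta}+B(\delta)\cos\sqrt\delta y+E(y),\qquad E(y)=\int_y^\infty\frac{\sin\sqrt\delta(t-y)}{\sqrt\delta}F(t)\,dt.$$
Here $|E|+|E'|\le Ce^{-y}$ for $y\ge0$. The coefficients $A=H'(0)-E'(0)$ and $B=H(0)-E(0)$ are holomorphic in $\delta$.

At $\delta=0$, the function $H$ is positive and convex on $\mathbb R$ and vanishes at $-\infty$. Hence $A(0)=H'(\infty)>0$. So the functions
$$A_1(\delta)=\sqrt{A^2+\delta B^2},\qquad\gamma(\delta)=\delta^{-1/2}\arctan(\sqrt\delta B/A)$$
are analytic near $0$. For real $\delta>0$,
$$H(y)=A_1\frac\Lambda\pi\sin\frac{\pi(y+\gamma)}\Lambda+E(y).\tag{19}$$

On any fixed interval $[0,K]$, $H$ is positive for small $\delta$. By (19), its first positive zero is therefore
$$y_0=\Lambda-\gamma(\delta)+O(e^{-\Lambda}).$$
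We have $Q_\mu(x)=\phi_\delta(x-y_0)$, and $\phi_\delta'$ is uniformly bounded. This proves the first claim, with $\Theta(\alpha,\delta)=\phi_\delta(\alpha+\gamma(\delta))$.

For $0<x\le y_0$, subtract $H(y_0)=0$ from (19) evaluated at $y_0-x$. The bounds on $E$ and $E'$ give
$$H(y_0-x)=A_1\frac\Lambda\pi\sin\frac{\pi x}\Lambda+O\big(\min(x,1)\,e^{x-\Lambda}\big).$$
For $x\le\Lambda-1$, the main term is at least $c\min(x,1)$. Since $Q_\mu(x)=e^{-\mu(y_0-x)}H(y_0-x)$, the second claim follows, with $C(\delta)=A_1e^{\mu\gamma}/\pi$. In the remaining range $y_0<x\le\Lambda-1$, the quantity $\Lambda-x$ is bounded and the claim is trivial. ∎
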